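\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[A short proof of the normalizer theorem]
{A short proof of the normalizer theorem for solvable spherical subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{20G07, 14M27}

\keywords{Spherical subgroup, solvable subgroup, normalizer, Weyl group}

\begin{abstract}
We give a short self-contained proof of Avdeev's description of the
normalizer of a connected solvable spherical subgroup in a connected
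semisimple complex algebraic group. Sphericity is used only to show
that certain weights are linearly independent. The elements of the
Weyl group that come from the normalizer are then found by averaging
a dominant vector.
\end{abstract}

\maketitle

\section{Introduction} \label{sect_intro}

A closed subgroup $H$ of a connected semisimple complex algebraic
group~$G$ is called \textit{spherical} if it has an open orbit in the
flag variety of~$G$ or, equivalently, if $G/H$ contains an open orbit
of a Borel subgroup. This property depends only on the identity
component~$H^0$, and the subgroups with a prescribed identity
component~$H^0$ correspond to the finite subgroups of $N_G(H^0)/H^0$.
Normalizers are therefore what is needed to pass from connected
spherical subgroups to arbitrary ones.

Connected solvable spherical subgroups were classified by Avdeev
in~\cite{Av1}, and he determined their normalizers
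in~\cite[Theorem~3]{Av2}. His proof draws on much of the structure
theory of~\cite{Av1}. It uses the map $\pi$ that attaches a simple
root to each active root, the decomposition of a conjugation into
elementary transformations, the uniqueness of a unipotent radical
with given combinatorial data, and one of the conditions of the
classification theorem.

Two other lines of work bear on the problem. For any spherical
subgroup~$H$, Losev~\cite[Theorem~2]{Lo} expressed $N_G(H)/H$ through
the combinatorial invariants of~$G/H$, and for subgroups of a Borel
subgroup these invariants were computed in~\cite{Av3}, again by means
of~\cite{Av1}. The identity component of the normalizer is described
for a wider class of spherical subgroups in~\cite{Av4}.

In this note we prove Avdeev's theorem (Theorem~\ref{thm_main} below)
from textbook facts on algebraic groups and root systems. The main
idea is as follows. Let $w$ be an element of the Weyl group with a
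representative that normalizes the unipotent radical of~$H$. Then $w$
permutes a set of positive roots whose complement in the set of all
positive roots is linearly independent. Averaging a strictly dominant
vector over the powers of~$w$, we get a $w$-fixed vector, and the
positive roots orthogonal to it are linearly independent. Hence $w$
is a product of reflections in pairwise orthogonal roots. The
remaining properties of these roots are read off by comparing
coefficients. A second simplification concerns the generators of the
normalizer, which we construct directly, with no uniqueness theorem.

Averaging over a finite group is of course a classical device. The
definitions in \S\S\,\ref{sect_prelim}--\ref{sect_result} are
Avdeev's, and so are
Lemmas~\ref{lemma_weights}--\ref{lemma_reduction}, which we prove in
full so that nothing from \cite{Av1, Av2} has to be assumed. What is
new here is the proof of Proposition~\ref{prop_key} and the use of
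Lemma~\ref{lemma_representative}. The paper~\cite{Av2} also rewrites
the set $\mathrm P$ of \S\,\ref{sect_result} in terms of the
classification data (its Proposition~4). That separate statement is
neither used nor reproved here.

The note has the following plan. Notation is fixed
in~\S\,\ref{sect_notation}, and active roots are introduced
in~\S\,\ref{sect_prelim}. The theorem is stated
in~\S\,\ref{sect_result}. Three lemmas are proved
in~\S\,\ref{sect_further}, and the main argument is given
in~\S\,\ref{sect_proof}.

\section{Notation and conventions} \label{sect_notation}

We work over~$\mathbb C$, and all subgroups are closed. A Gothic
letter stands for the Lie algebra of the corresponding group. We write
$N_K(\cdot)$ and $Z_K(\cdot)$ for normalizers and centralizers in a
group~$K$, $K^0$ for its identity component, and $\mf X(K)$ for its
character group. Further:

$B = T \ltimes U$ is a Borel subgroup of~$G$, with maximal torus~$T$
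and unipotent radical~$U$;

$\theta \colon N_G(T) \to W$ is the projection onto the Weyl group;

$Q = \mf X(T) \otimes \mathbb Q$, with a $W$-invariant inner product
$(\cdot\,,\cdot)$;

$\Delta \supset \Delta_+ \supset \Pi$ are the sets of all, positive,
and simple roots, and $\hgt \alpha$ is the height of a root~$\alpha$;

$\mf g_\alpha = \mathbb C e_\alpha$ is the root subspace of
$\alpha \in \Delta$;

$r_\alpha \colon \chi \mapsto \chi - \langle \chi, \alpha^\vee \rangle
\alpha$ is the reflection in $\alpha \in \Delta$.

\smallskip

Besides the basic properties of roots and root subspaces, we use three
standard facts.

(F1) The maximal tori of a connected solvable group are conjugate
under its unipotent radical \cite[\S\,19.3]{Hu1}.

(F2) If $S \subset T$ is a subtorus, then $Z_G(S)$ is connected and
$T \ltimes Z_U(S)$ is a Borel subgroup of it. Like any Borel subgroup,
it is the normalizer in $Z_G(S)$ of its unipotent radical~$Z_U(S)$
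\cite[\S\S\,22.3, 22.4, 23.1]{Hu1}.

(F3) The stabilizer in $W$ of a vector $x \in Q$ is generated by the
reflections $r_\alpha$ with $\alpha \in \Delta$ and $(x, \alpha) = 0$
\cite[\S\S\,1.12, 1.14]{Hu2}.

\section{Preliminaries on active roots} \label{sect_prelim}

From now on $H$ is a connected solvable spherical subgroup of~$G$.
After a conjugation, it is \textit{standardly embedded in}~$B$. This
means that $H = S \ltimes N$, where $S = H \cap T$ is a maximal torus
of~$H$ and $N = H \cap U$ is its unipotent radical. Let
$\tau \colon \mf X(T) \to \mf X(S)$ be the restriction map, and let
$\varphi_1, \ldots, \varphi_m$ be the weights of $S$ in
$\mf u / \mf n$, listed with multiplicities.

Sphericity enters only through the next lemma. It is one direction
of~\cite[Theorem~1]{Av1}; as there, we pass to the action of $S$ on the
quotient of $U$ by~$N$, a reduction due to
Brion~\cite[Proposition~I.1]{Br}.

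\begin{lemma} \label{lemma_weights}
The weights $\varphi_1, \ldots, \varphi_m$ are linearly independent.
\end{lemma}

\begin{proof}
Let $B^-$ be the Borel subgroup opposite to~$B$ with respect to~$T$.
The open $H$-orbit in $G/B^-$ lies in the open $B$-orbit
$UB^-/B^- \simeq U$, on which $N$ acts by left translations and $S$ by
conjugation. So $S$ has a dense orbit in the $m$-dimensional
irreducible variety $Y = N \backslash U$.

Let $K \subset S$ be the common kernel of the~$\varphi_i$. By complete
reducibility, $\mf u = \mf n + \mf u^K$, so the image of
$Z_U(K) = \exp \mf u^K$ is dense in~$Y$. This image is fixed pointwise
by~$K$, and hence so is~$Y$. Therefore $m \le \dim S/K$, and
$\dim S/K$ is the rank of the lattice generated by the~$\varphi_i$.
\end{proof}

\begin{definition}
A root $\alpha \in \Delta_+$ is \textit{active} if
$\mf g_\alpha \not\subset \mf n$. An active root~$\alpha$ is
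\textit{maximal} if $\alpha + \gamma$ is not an active root for any
$\gamma \in \Delta_+$. It is \textit{regular} if all elements
of~$\mf n$ have zero component in~$\mf g_\alpha$. The sets of active,
maximal active, and regular active roots are denoted by $\Psi$,
$\mathrm M$, and~$\Psi^{\reg}$.
\end{definition}

We say that a linear function $\xi$ on $\mf u$ has
\textit{weight}~$\varphi$ if $\xi \circ \Ad s = \varphi(s) \xi$ for all
$s \in S$. The $\varphi_i$ are distinct, so for each~$i$ there is a
nonzero function $\xi_i$ of weight~$\varphi_i$ vanishing on~$\mf n$,
and it is unique up to a scalar. We have
$\mf n = \bigcap_i \Ker \xi_i$. Hence $\Psi$ is the disjoint union of
the sets
\[
\Psi_i = \{\alpha \in \Delta_+ \mid \xi_i(e_\alpha) \ne 0\}
= \{\alpha \in \Psi \mid \tau(\alpha) = \varphi_i\}.
\]
If $\delta \in \Psi_i$ is regular, then the coefficient of $e_\delta$
is a function of weight~$\varphi_i$ vanishing on~$\mf n$. It is thus a
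multiple of~$\xi_i$, and $\Psi_i = \{\delta\}$. In other words,
\begin{equation} \label{eqn_regular}
\tau(\beta) \ne \tau(\delta) \quad \text{for all }
\delta \in \Psi^{\reg} \text{ and } \beta \in \Psi \setminus \{\delta\}.
\end{equation}
Together with Lemma~\ref{lemma_weights}, this shows that $\Psi^{\reg}$
is linearly independent and remains so after restriction to~$S$.

\section{Formulation of the theorem} \label{sect_result}

Let $L \subset \mf X(T)$ be the lattice generated by the differences
$\alpha - \alpha'$ with $\alpha, \alpha' \in \mathrm M$ and
$\tau(\alpha) = \tau(\alpha')$, and put
$L_0 = \mathbb Q L \cap \mf X(T)$. Let $A$ and $A_0$ be the common
kernels in~$T$ of the characters in $L$ and in~$L_0$, respectively.
Since $L_0/L$ is the torsion subgroup of $\mf X(T)/L = \mf X(A)$, we
have $A_0 = A^0$. Finally, put
\begin{align*}
\mathrm P &= \{\delta \in \Psi^{\reg} \cap \Pi \mid (\delta, \beta) = 0
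\text{ for all } \beta \in \Psi \setminus \{\delta\}\},\\
\mathrm P_S &= \{\delta \in \mathrm P \mid
r_\delta(\Ker \tau) = \Ker \tau\}.
\end{align*}

\begin{theorem}[{Avdeev \cite[\S\,4, Theorem~3]{Av2}}] \label{thm_main}
\textup{(a)} For every $\delta \in \mathrm P$ there is an element
$\rho_\delta \in \theta^{-1}(r_\delta)$ that normalizes~$N$.

\textup{(b)} For any choice of these elements, $A$, $N$, and the
$\rho_\delta$ with $\delta \in \mathrm P_S$ generate $N_G(H)$.
Moreover, $N_G(H)^0 = A_0 \ltimes N$.
\end{theorem}

\begin{example}
Let $G = \mathrm{SO}_5$, with simple roots
$\varepsilon_1 - \varepsilon_2$ and~$\varepsilon_2$, and let $H$ be the
Borel subgroup of $\mathrm{SO}_4$ with $S = T$ and
$\mf n = \mf g_{\varepsilon_1 - \varepsilon_2} \oplus
\mf g_{\varepsilon_1 + \varepsilon_2}$. It is well known to be
spherical. Here $\Psi = \Psi^{\reg} = \{\varepsilon_1, \varepsilon_2\}$,
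$A = T$, and $\mathrm P = \mathrm P_S = \{\varepsilon_2\}$, so $H$ has
index two in its normalizer. The root $\varepsilon_1$ satisfies all the
conditions defining $\mathrm P$ except that it is not simple. This
explains why Step~3 in the proof of Proposition~\ref{prop_key} is
needed.
\end{example}

\section{Further results} \label{sect_further}

The first lemma is noted in~\cite[\S\,4]{Av2}. The shift by~$\gamma$ in
its proof is taken from~\cite[Propositions~1 and~2]{Av1}.

\begin{lemma} \label{lemma_torus}
$N_G(H) \cap T = A$.
\end{lemma}

\begin{proof}
An element $t \in T$ centralizes~$S$, so it normalizes $H$ if and only
if every function $\xi_i \circ \Ad t$ vanishes on~$\mf n$. This
function has weight~$\varphi_i$, so the condition says that it is a
multiple of~$\xi_i$, that is, $\alpha(t) = \alpha'(t)$ for all
$\alpha, \alpha' \in \Psi_i$. The generators of~$L$ are among the
differences $\alpha - \alpha'$ of such roots. It remains to show that
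every such difference lies in~$L$.

We use descending induction on $\hgt \alpha + \hgt \alpha'$. If both
roots are maximal, there is nothing to prove. Otherwise we may assume
that $\alpha + \gamma \in \Psi_j$ for some $\gamma \in \Delta_+$ and
some~$j$. By Lemma~\ref{lemma_weights}, the weight
$\tau(\gamma) = \varphi_j - \varphi_i$ is none of
$\varphi_1, \ldots, \varphi_m$, so $e_\gamma \in \mf n$. Then the
function $y \mapsto \xi_j([e_\gamma, y])$ vanishes on~$\mf n$, has
weight~$\varphi_i$, and is nonzero at~$e_\alpha$. It is thus a nonzero
multiple of~$\xi_i$ and is nonzero at $e_{\alpha'}$ too. Hence
$\alpha' + \gamma \in \Psi_j$, and
$\alpha - \alpha' = (\alpha + \gamma) - (\alpha' + \gamma) \in L$ by
induction.
\end{proof}

The second lemma is a case of~\cite[Proposition~13]{Av1}; it is the
usual Frattini argument applied twice.

\begin{lemma} \label{lemma_reduction}
$N_G(H) = N \cdot (N_G(H) \cap N_G(T))$.
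\end{lemma}

\begin{proof}
Let $g \in N_G(H)$. By~(F1), after multiplying $g$ on the left by an
element of~$N$, we may assume that $g$ normalizes~$S$. Then $g$
normalizes both $Z_G(S)$ and~$Z_N(S)$. No $\varphi_i$ is zero, so
$\mf u^S \subset \mf n$ and $Z_N(S) = Z_U(S)$. By~(F2), $g$ normalizes
$T \ltimes Z_N(S)$. By~(F1), $ng$ normalizes $T$ for some
$n \in Z_N(S)$.
\end{proof}

The third lemma does not involve~$H$. Its proof rescales root vectors
by an element of~$T$, as is done for the maximal active roots
in~\cite[Theorem~2]{Av1}.

\begin{lemma} \label{lemma_representative}
For every root~$\delta$ there is an element
$\rho \in \theta^{-1}(r_\delta)$ that acts trivially on $\mf g_\beta$
for all $\beta \in \Delta_+$ orthogonal to~$\delta$.
\end{lemma}

\begin{proof}
The roots orthogonal to~$\delta$ form a root system~$\Delta'$. Let
$\Pi'$ be its base corresponding to $\Delta' \cap \Delta_+$. Any
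$\rho \in \theta^{-1}(r_\delta)$ acts by a scalar on each $\mf g_\beta$
with $\beta \in \Pi'$. As $\Pi'$ is linearly independent, multiplying
$\rho$ by a suitable element of~$T$ makes all these scalars equal
to~$1$. The subalgebra generated by these root subspaces contains
$\mf g_\beta$ for every $\beta \in \Delta' \cap \Delta_+$.
\end{proof}

\section{Proof of the theorem} \label{sect_proof}

\begin{proposition} \label{prop_key}
Let $\sigma \in N_G(T)$ normalize~$N$, and put $w = \theta(\sigma)$.
Then $w = r_{\delta_1} \cdots r_{\delta_k}$ for some distinct roots
$\delta_1, \ldots, \delta_k \in \mathrm P$ \textup(possibly
$k = 0$\textup).
\end{proposition}

\begin{proof}
The set $\Delta_+ \setminus \Psi^{\reg}$ consists of the roots
$\alpha \in \Delta$ such that $\mf n$ has nonzero projection
to~$\mf g_\alpha$. The set $\Delta_+ \setminus \Psi$ consists of those
with $\mf g_\alpha \subset \mf n$. So $w$ permutes each of these two
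sets, and hence also the set $\Psi \cup (-\Psi)$.

\smallskip

\textit{Step}~1: \textit{$w$ is a product of reflections in pairwise
orthogonal regular active roots.} Take $x_0 \in Q$ with
$(x_0, \alpha) > 0$ for all $\alpha \in \Delta_+$, and put
\[
x = x_0 + w x_0 + \ldots + w^{d-1} x_0,
\]
where $d$ is the order of~$w$. Then $wx = x$. Since $w$ permutes
$\Delta_+ \setminus \Psi^{\reg}$, we have $(x, \alpha) > 0$ for all
$\alpha$ in this set. So the set $E$ of positive roots orthogonal
to~$x$ lies in~$\Psi^{\reg}$, and is therefore linearly independent.

For distinct $\delta, \delta' \in E$, the root
$r_\delta(\delta') = \delta' - \langle \delta', \delta^\vee \rangle
\delta$ is orthogonal to~$x$, so it lies in $E \cup (-E)$. By linear
independence, $(\delta, \delta') = 0$. Now (F3) gives
$w = r_{\delta_1} \cdots r_{\delta_k}$ with distinct $\delta_j \in E$.
By orthogonality, for all $\chi \in \mf X(T)$ we have
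$w\chi = \chi - \sum_j \langle \chi, \delta_j^\vee \rangle \delta_j$,
and so
\begin{equation} \label{eqn_w}
\tau(w\chi) = \tau(\chi) - \sum_{j=1}^k
\langle \chi, \delta_j^\vee \rangle \, \tau(\delta_j).
\end{equation}

\textit{Step}~2: \textit{each $\delta_j$ is orthogonal to all other
active roots.} It remains to consider a root $\beta \in \Psi$ different
from $\delta_1, \ldots, \delta_k$. Apply \eqref{eqn_w} to
$\chi = \beta$. The left-hand side equals $\pm \varphi_i$ for some~$i$,
because $w\beta \in \Psi \cup (-\Psi)$. By~\eqref{eqn_regular}, the
weights $\tau(\beta), \tau(\delta_1), \ldots, \tau(\delta_k)$ on the
right are distinct members of the linearly independent set
$\{\varphi_1, \ldots, \varphi_m\}$. The first of them has
coefficient~$1$, so all the other coefficients
$\langle \beta, \delta_j^\vee \rangle$ vanish. In particular,
$w\alpha = \pm\alpha$ for every $\alpha \in \Psi$.

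\smallskip

\textit{Step}~3: \textit{each $\delta_j$ is simple.} Suppose that
$\delta_j = \alpha + \beta$ with $\alpha, \beta \in \Delta_+$. Since
$[\mf g_\alpha, \mf g_\beta] = \mf g_{\delta_j} \not\subset \mf n$, one
of the two summands, say~$\alpha$, is active. By Step~2,
$(\alpha, \delta_j) = 0$. Then $(\beta, \delta_j) \ne 0$, so $\beta$ is
not active, again by Step~2. Hence $w\beta \in \Delta_+$. But
$w\beta = -\delta_j - w\alpha$ equals either $-\delta_j - \alpha$
or~$-\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_main}}]
(a) Let $\delta \in \mathrm P$. Write
$\mf u = \mf g_\delta \oplus \mf u' \oplus \mf u''$, where $\mf u'$ is
the sum of the positive root subspaces $\mf g_\beta$ with
$(\beta, \delta) = 0$ and $\mf u''$ is the sum of the remaining ones
with $\beta \ne \delta$. No root occurring in $\mf u''$ is active, and
$\delta$ is regular, so
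$\mf u'' \subset \mf n \subset \mf u' \oplus \mf u''$. Thus
\[
\mf n = (\mf n \cap \mf u') \oplus \mf u''.
\]
The element $\rho$ of Lemma~\ref{lemma_representative} acts trivially
on~$\mf u'$. It preserves~$\mf u''$, because the simple reflection
$r_\delta$ permutes $\Delta_+ \setminus \{\delta\}$ and fixes the roots
orthogonal to~$\delta$. Hence $\rho$ normalizes~$N$.

(b) The torus $S$ is the common kernel of the characters
in~$\Ker \tau$. So for $\delta \in \mathrm P_S$ the element
$\rho_\delta$ normalizes $S$ as well as~$N$. In view of
Lemma~\ref{lemma_torus}, all the listed generators lie in $N_G(H)$.

Conversely, by Lemma~\ref{lemma_reduction} it is enough to consider an
element $\sigma \in N_G(H) \cap N_G(T)$. It normalizes the unipotent
radical~$N$ and the torus $S = H \cap T$. By
Proposition~\ref{prop_key},
$w = \theta(\sigma) = r_{\delta_1} \cdots r_{\delta_k}$ with distinct
$\delta_j \in \mathrm P$. If $\chi \in \Ker \tau$, then
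$w\chi \in \Ker \tau$, and \eqref{eqn_w} becomes
$\sum_j \langle \chi, \delta_j^\vee \rangle \tau(\delta_j) = 0$. The
weights $\tau(\delta_j)$ are linearly independent, so every
$r_{\delta_j}$ fixes~$\chi$. Thus
$\delta_1, \ldots, \delta_k \in \mathrm P_S$, and
\[
\sigma \, (\rho_{\delta_1} \cdots \rho_{\delta_k})^{-1}
\in N_G(H) \cap T = A.
\]
This proves the first assertion.

Finally, $A$ has finite index in $N_G(H) \cap N_G(T)$, so by
Lemma~\ref{lemma_reduction} the subgroup $A \ltimes N$ has finite index
in $N_G(H)$. Therefore $N_G(H)^0 = A^0 \ltimes N = A_0 \ltimes N$.
\end{proof}

\begin{thebibliography}{Av4}

\bibitem[Av1]{Av1}
R.\,S.~Avdeev, \textit{On solvable spherical subgroups of semisimple
algebraic groups}, Trans. Moscow Math. Soc. \textbf{72} (2011), 1--44;
arXiv:1102.4595.

\bibitem[Av2]{Av2}
R.~Avdeev, \textit{Normalizers of solvable spherical subgroups},
arXiv:1107.5175 (2011).

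\bibitem[Av3]{Av3}
R.~Avdeev, \textit{Strongly solvable spherical subgroups and their
combinatorial invariants}, Selecta Math. (N.S.) \textbf{21} (2015),
no.~3, 931--993; arXiv:1212.3256.

\bibitem[Av4]{Av4}
R.~Avdeev, \textit{Degenerations of spherical subalgebras and spherical
roots}, Commun. Contemp. Math. \textbf{26} (2024), no.~6, 2350029;
arXiv:1905.01169.

\bibitem[Br]{Br}
M.~Brion, \textit{Classification des espaces homog\`enes sph\'eriques},
Compositio Math. \textbf{63} (1987), no.~2, 189--208.

\bibitem[Hu1]{Hu1}
J.\,E.~Humphreys, \textit{Linear algebraic groups}, Graduate Texts in
Mathematics, vol.~21, Springer, New York, 1975.

\bibitem[Hu2]{Hu2}
J.\,E.~Humphreys, \textit{Reflection groups and Coxeter groups},
Cambridge Studies in Advanced Mathematics, vol.~29, Cambridge
University Press, Cambridge, 1990.

\bibitem[Lo]{Lo}
I.\,V.~Losev, \textit{Uniqueness property for spherical homogeneous
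spaces}, Duke Math. J. \textbf{147} (2009), no.~2, 315--343;
arXiv:math/0703543.

\end{thebibliography}

\end{document}
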